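\documentclass[a4paper,reqno]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Classification on planar cones of arbitrary angle]{On the classification of solutions to critical $p$-Laplace and Liouville equations on planar cones of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$, $p^*=\frac{2p}{2-p}$ and $\alpha>-1$. We study the critical equation
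\[
-\dv\big(|x|^{(2-p)\alpha}|\nabla u|^{p-2}\nabla u\big)=|x|^{2\alpha}|u|^{p^*-2}u\quad\text{in }\R^2,
\]
a quasilinear counterpart of the singular Liouville equation. We prove that the classification of Prajapat and Tarantello holds for it in the whole range $\alpha>-1$. Every positive solution is an Aubin--Talenti bubble composed with $z^{\alpha+1}+c$, where $c=0$ unless $\alpha$ is an integer. Nothing is assumed at infinity. Moreover, no solution of finite energy changes sign.

The same method removes, in the plane, the convexity assumption from the classification of solutions to the anisotropic critical $p$-Laplace and Liouville equations in cones. The main tool is a stream function which lies two derivatives below the traceless tensor of the $P$-function method and solves a uniformly elliptic equation without lower order terms.
\end{abstract}

\maketitle

\section{Introduction}

The main subject of this paper is the equation
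\begin{equation}\label{eq:main}
-\dv\big(|x|^{(2-p)\alpha}|\nabla u|^{p-2}\nabla u\big)=|x|^{2\alpha}|u|^{p^*-2}u\quad\text{in }\R^2,
\end{equation}
where $1<p<2$, $p^*=\frac{2p}{2-p}$ and $\alpha>-1$. A solution is a function $u\in W^{1,p}_{\rm loc}(\R^2\setminus\{0\})$ with $|x|^{(2-p)\alpha}|\nabla u|^p$ integrable near the origin, which satisfies \eqref{eq:main} weakly in $\R^2\setminus\{0\}$; the equation then holds across the origin as well. We say that $u$ has \emph{finite energy} if $|x|^{(2-p)\alpha}|\nabla u|^p+|x|^{2\alpha}|u|^{p^*}\in L^1(\R^2)$. We write $p'=\frac p{p-1}$, $z=x_1+ix_2$ and $\N=\{0,1,2,\dots\}$.

In terms of the metric $g=|x|^{2\alpha}\delta_e$, where $\delta_e$ is the Euclidean metric, \eqref{eq:main} is the critical $p$-Laplace equation on the flat cone of total angle $2\pi(\alpha+1)$. For $p=2$ its place is taken by the singular Liouville equation
\begin{equation}\label{eq:Lio}
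-\Delta u=|x|^{2\alpha}e^u\quad\text{in }\R^2,\qquad\int_{\R^2}|x|^{2\alpha}e^u\,dx<+\infty .
\end{equation}
Prajapat and Tarantello \cite{PT}, building on \cite{CW}, proved that the solutions to \eqref{eq:Lio} are
\begin{equation}\label{eq:PT}
u(z)=\log\frac{8(\alpha+1)^2\lambda^2}{(1+\lambda^2|z^{\alpha+1}+c|^2)^2},\qquad\lambda>0,\ c\in\mathbb C,
\end{equation}
with $c=0$ if $\alpha\notin\N$. The striking part of this result is the range $\alpha>0$, where the vertex carries negative curvature and the usual symmetry methods fail.

Ciraolo, Esposito and Li \cite{CEL} recently took up the problem of extending \eqref{eq:PT} to quasilinear equations. They gave a $P$-function proof of \eqref{eq:PT}, and classified the finite mass solutions to $-\Delta_Nu=|x|^{N\alpha}e^u$ in $\R^N$ for $-1<\alpha\le0$. When $\alpha>0$, their proof of \eqref{eq:PT} needs a bound for the $g$-gradient of $u$ at the vertex. This bound comes from the Kelvin transform and from a holomorphic quadratic differential \cite[Proposition 2.3]{CEL}, so it is tied to the Laplacian. For $N\ge3$ and $\alpha>0$, nonradial branches were then constructed in \cite{DDGL}.

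The state of affairs for \eqref{eq:main} is similar. If $\alpha=0$, the positive solutions are the Aubin--Talenti bubbles $U_\lambda(|x-x_0|)$, where
\begin{equation}\label{eq:U}
U_\lambda(t):=\left(\frac{c_p\,\lambda}{1+(\lambda t)^{p'}}\right)^{\frac{2-p}p},\qquad c_p=2^{\frac1p}\Big(\frac{2-p}{p-1}\Big)^{\frac1{p'}};
\end{equation}
see \cite{Sci,Vet} for solutions of finite energy and \cite{CMR,Ou,Zha} for the removal of this assumption. For general $\alpha$, \eqref{eq:main} is the Euler--Lagrange equation of the Caffarelli--Kohn--Nirenberg inequality with equal weight exponents. Radial functions are optimal in that inequality exactly when $\alpha\le0$ \cite{HK}. Thus the range $\alpha>0$ lies in the symmetry breaking region, outside the scope of the symmetry results in \cite{CC,FLZ}.

Our first result classifies the solutions to \eqref{eq:main} for all values of the parameters.

\begin{theorem}\label{thm:cone}
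Let $1<p<2$ and $\alpha>-1$. Let $u\not\equiv0$ be a solution to \eqref{eq:main} which is nonnegative or has finite energy. Then, up to a sign,
\begin{equation}\label{eq:thm-cone}
u(z)=\left(\frac{c_p\,(\alpha+1)\,\lambda}{1+\lambda^{p'}|z^{\alpha+1}+c|^{p'}}\right)^{\frac{2-p}p}
\end{equation}
for some $\lambda>0$ and $c\in\mathbb C$, with $c=0$ if $\alpha\notin\N$.
\end{theorem}

Conversely, all the functions \eqref{eq:thm-cone} are solutions. Hence the Prajapat--Tarantello alternative depends neither on conformal invariance nor on Liouville's formula. We are not aware of an earlier complete classification for a weighted critical quasilinear equation in a range where symmetry breaking occurs. Theorem \ref{thm:cone} also gives the quantization
\[
\int_{\R^2}|x|^{2\alpha}|u|^{p^*}dx=(\alpha+1)\int_{\R^2}U_1(|x|)^{p^*}dx,
\]
and it identifies all the concentrating profiles in the decomposition of arbitrary Palais--Smale sequences for \eqref{eq:main} obtained by Mercuri \cite[Theorem E]{Mer}.

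The same obstruction appears for Neumann problems in cones, where convexity plays the role of the condition $\alpha\le0$. After the work of Lions, Pacella and Tricarico \cite{LPT}, positive finite energy solutions to the anisotropic critical $p$-Laplace equation in \emph{convex} cones were classified by Ciraolo, Figalli and Roncoroni \cite{CFR}; see \cite{CDGL} for results without finite energy. The anisotropic Liouville equation was treated in \cite{CL} in the whole space and in \cite{DGL} in convex cones. In higher dimensions convexity cannot be dropped, even for the Laplacian \cite{CP,CPP}. We show that in the plane it can.

Let $H$ be a norm on $\R^2$ such that $H^2$ is of class $C^2$ with positive definite Hessian in $\R^2\setminus\{0\}$. Let $H_0$ be the dual norm and $a(\xi):=H(\xi)^{p-1}\nabla H(\xi)$. For $\omega>0$ consider the sector
\[
\Sigma_\omega:=\{(r,\theta):\ r>0,\ 0<\theta<\omega\}
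\]
with the flat coordinate $w=re^{i\theta}$. It is a planar domain if $\omega\le2\pi$, and it overlaps itself otherwise. We study
\begin{equation}\label{eq:sector}
\begin{cases}
-\dv a(\nabla u)=f(u)&\text{in }\Sigma_\omega,\\
a(\nabla u)\cdot\nu=0&\text{on }\partial\Sigma_\omega,
\end{cases}
\end{equation}
in the weak sense, for functions $u$ lying in $W^{1,p}(\Sigma_\omega\cap\{r<R\})$ for all $R$.

\begin{theorem}\label{thm:sector}
Let $1<p<2$, $f(u)=|u|^{p^*-2}u$ and $\omega>0$. Let $u\not\equiv0$ be a solution to \eqref{eq:sector} which is nonnegative or satisfies $|\nabla u|^p+|u|^{p^*}\in L^1(\Sigma_\omega)$. Then
\[
u=\pm U_\lambda\big(H_0(w-w_0)\big)
\]
for some $\lambda>0$ and $w_0\in\R\times\{0\}$, with $w_0=0$ if $\omega\notin\pi\N$.
\end{theorem}

\begin{theorem}\label{thm:Lio}
Let $p=2$, $f(u)=e^u$ and $\omega>0$. Let $u$ be a solution to \eqref{eq:sector} with $e^u\in L^1(\Sigma_\omega)$. Then
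\[
u=\log\frac{8\lambda^2}{\big(1+\lambda^2H_0(w-w_0)^2\big)^2}
\]
with $\lambda$ and $w_0$ as in Theorem \ref{thm:sector}.
\end{theorem}

Let us describe the proofs. As in \cite{CEL,CFR}, the goal is to show that a traceless tensor $S$, of second order in $u$, vanishes. The $P$-function method does this by an integral identity. If the angle is large, $\nabla u$ may a priori be unbounded at the vertex, and the identity acquires a boundary term of the wrong sign. We use instead that a planar tensor which is both traceless and divergence free is the rotated Hessian of a scalar function $\psi$. The key point is that this \emph{stream function} satisfies
\begin{equation}\label{eq:key}
\Tr\big(Da(\nabla u)\,D^2\psi\big)=0 .
\end{equation}
Unlike the $P$-function, $\psi$ obeys both the maximum and the minimum principle, and it is continuous at the vertex for every angle. In a sector, $\psi$ is linear along each side. On the cone we have $\psi-\psi(O)=o(r^{2-p})$ at the vertex $O$, while $r^{2-p}$ is a subsolution to \eqref{eq:key}, so the maximum principle holds across $O$. The $P$-function is used only locally, to control the growth of $\psi$. It follows that $\psi$ is affine, that is, $S=0$.

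Several ingredients are classical. Representing a planar stress by a scalar potential goes back to Airy, and the way we remove the trace of the stress tensor is in the spirit of \cite{CCJ}. For positive solutions, $\dv S=0$ is the Obata-type identity behind \cite{SZ,CFR}, and we test it with powers of $P$ as in \cite{Ou,CEL}. The quasiregularity of gradients of solutions to planar equations such as \eqref{eq:key} is due to Morrey and Nirenberg (see \cite[Chapter 12]{GT}). For planar $p$-Laplace equations, quasiregular maps were applied to $\nabla u$ itself in \cite{Man,Mer}.

We stress that the method is two-dimensional. It does not settle the case $N\ge3$, $\alpha>0$ of the $N$-Liouville equation left open in \cite{CEL}.

The paper has three further sections. Section \ref{sec:pre} contains the regularity facts that we need. In Section \ref{sec:psi} we construct the stream function and prove that it is affine. The theorems are deduced in Section \ref{sec:pf}.

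\section{Preliminaries}\label{sec:pre}

We first put the three problems in one setting. Let $\widetilde M=\{(r,\theta):r>0,\ \theta\in\R\}$ with the metric $dr^2+r^2d\theta^2$, and let $O$ denote the vertex $r=0$. The map $w=re^{i\theta}$ is a local isometry to $\R^2$. From now on derivatives are taken with respect to $w$, and \emph{affine} means affine in $w$. If $\rho\le r(x)$, the ball $B_\rho(x)\subset\widetilde M$ is a Euclidean disc.

Set $\beta=\alpha+1$ and $\sigma(r,\theta)=(r,\theta+2\pi\beta)$. The substitution $w=z^\beta/\beta$ identifies $M=(\R^2\setminus\{0\},g)$ with $\widetilde M/\sigma$. Therefore, in all three theorems,
\begin{equation}\label{eq:flat}
-\dv a(\nabla u)=f(u)\quad\text{in }\Omega
\end{equation}
with $\Omega$ simply connected. In Theorem \ref{thm:cone}, $\Omega=\widetilde M$, $H$ is Euclidean and $u\circ\sigma=u$. In Theorems \ref{thm:sector} and \ref{thm:Lio}, $\Omega=\Sigma_\omega$. We speak of the \emph{power case} if $p<2$ and of the \emph{exponential case} if $p=2$. In the rest of the paper, $u$ is as in one of the three theorems.

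For $\xi\ne0$ the matrix $A(\xi):=Da(\xi)$ is symmetric and, for some $\Lambda\geq 1$,
\begin{equation}\label{eq:A}
\Lambda^{-1}\Id\le|\xi|^{2-p}A(\xi)\le\Lambda\,\Id,\qquad A(\xi)\xi=(p-1)a(\xi).
\end{equation}
Moreover,
\begin{equation}\label{eq:dual}
a(\xi)\cdot\xi=H(\xi)^p=H_0(a(\xi))^{p'},\qquad a^{-1}=\tfrac1{p'}\nabla H_0^{p'},
\end{equation}
and $a^{-1}$ is locally Lipschitz because $p'\ge2$.

\begin{lemma}\label{lem:reg}
The function $u$ is $C^1$ in $\Omega$, and in $\overline{\Sigma_\omega}\setminus\{O\}$ if $\Omega=\Sigma_\omega$. Both $a(\nabla u)$ and $\nabla u$ belong to $W^{1,2}_{\rm loc}(\Omega)$. For some $\mu\in(0,1)$,
\begin{equation}\label{eq:grad}
|u|\le C,\qquad|\nabla u|\le Cr^{-\mu}\qquad\text{for }0<r\le1 .
\end{equation}
In the power case, $u\ge0$ implies $u>0$.
\end{lemma}

\begin{proof}
Rescaling the angle gives a bi-Lipschitz map, with constant Jacobian, from $M$ onto the punctured plane or from $\Sigma_\omega$ onto a half-plane. In the second case we also reflect evenly. This turns $u$ into a solution $\hat u\in W^{1,p}_{\rm loc}(\R^2)$ of
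\begin{equation}\label{eq:hat}
-\dv\mathcal B(y,\nabla\hat u)=f(\hat u)\quad\text{in }\R^2,
\end{equation}
where $\mathcal B(y,\xi)\cdot\xi\ge|\xi|^p/C$ and $|\mathcal B(y,\xi)|\le C|\xi|^{p-1}$. Here we used that a point has zero $p$-capacity.

In the power case, Trudinger's truncation argument \cite{Tru} (see also \cite[Lemma 2.1]{CFR}) gives $\hat u\in L^s_{\rm loc}$ for some $s>p^*$. In the exponential case, $e^{\hat u}\in L^s_{\rm loc}$ for all $s<\infty$ by the Moser--Trudinger inequality. By Serrin's results \cite{Ser}, $\hat u$ is locally H\"older continuous, with some exponent $1-\mu\in(0,1)$ near the origin. The Harnack inequality in \cite{Ser} gives the last assertion.

The $C^1$ regularity follows from \cite{Tol} in the interior and from \cite[Theorem 2]{Lie} along the sides. For $\rho\le1$, the functions $\rho^{\mu-1}(u(\rho\,\cdot)-u(O))$ are uniformly bounded in $\{\frac12<r<2\}$ and solve \eqref{eq:flat} there with uniformly bounded right-hand sides. The same $C^1$ estimates then give \eqref{eq:grad}. Finally, $a(\nabla u)\in W^{1,2}_{\rm loc}$ by \cite[Theorem 1.1]{ACF}, and $\nabla u=a^{-1}(a(\nabla u))$.
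\end{proof}

In the exponential case we need a rough bound at infinity.

\begin{lemma}\label{lem:log}
Under the assumptions of Theorem \ref{thm:Lio},
\[
\int_{\Sigma_\omega\cap\{r<R\}}|\nabla u|^2\le C\log^2R\qquad\text{for all }R\ge2 .
\]
\end{lemma}

\begin{proof}
We argue as Brezis and Merle \cite{BM}. Since $a(\xi)=A(\xi)\xi$, equation \eqref{eq:hat} can be written as $-\dv(\mathsf M(y)\nabla\hat u)=e^{\hat u}$, with $\mathsf M$ measurable, symmetric and uniformly elliptic. In a disc $B$ of radius $\rho$, write $\hat u=h+\zeta$, where $\dv(\mathsf M\nabla h)=0$ and $\zeta\in W^{1,2}_0(B)$. The logarithmic bound for the Green function (see \cite{ChL}) gives
\begin{equation}\label{eq:Green}
0\le\zeta(y)\le C\int_B\log\frac{4\rho}{|y-y'|}\,e^{\hat u(y')}dy' .
\end{equation}

Take $B=B_1(y_0)$ with $|y_0|$ large, so that $\int_Be^{\hat u}$ is small. By \eqref{eq:Green} and Jensen's inequality, $\int_Be^{2\zeta}\le C$. Since $h^+\le\hat u^+\le e^{\hat u}$, the local maximum principle gives $h\le C$ in $B_{1/2}(y_0)$. Hence $e^{\hat u}$ is bounded in $L^2(B_{1/2}(y_0))$, and the local maximum principle now gives $\hat u(y_0)\le C$. Thus $C_0:=\sup\hat u<\infty$.

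Next take $B=B_{4R}(0)$. As $e^{\hat u}\in L^1\cap L^\infty$, \eqref{eq:Green} yields $\zeta\le C\log R$. The Harnack inequality for $C_0-h\geq0$ then shows that $|\hat u|\le C\log R$ in $B_{2R}(0)$. We conclude by testing the equation with $\eta^2\hat u$, where $\eta$ is a cut-off function between $B_R(0)$ and $B_{2R}(0)$.
\end{proof}

We close the section with three facts on planar operators $\mathcal L\phi=\Tr(\mathcal A\,D^2\phi)$, where $\mathcal A$ is measurable and symmetric with $\Lambda^{-1}\Id\le\mathcal A\le\Lambda\,\Id$. They hold for $\phi\in W^{2,2}_{\rm loc}$, with $C=C(\Lambda)$.
\begin{itemize}
\item[(E1)] If $\mathcal L\phi\ge0$ in a connected open set and $\phi$ attains its maximum there, then $\phi$ is constant \cite[Theorem 9.6]{GT}.
\item[(E2)] If $\mathcal L\phi=0$ and $\phi\ge0$ in $B_{4\rho}$, then $\sup_{B_\rho}\phi\le C\inf_{B_\rho}\phi$ \cite[Corollary 9.25]{GT}.
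\item[(E3)] Let $\mathcal L\phi=0$ in $B^+_{4\rho}=B_{4\rho}\cap\{x_2>0\}$, with $\phi$ continuous up to the boundary and $\phi=0$ on $\{x_2=0\}$. Then $|\phi|\le C\rho^{-3}\,x_2\,\|\phi\|_{L^1(B_{4\rho}^+)}$ in $B^+_\rho$.
\end{itemize}
To get (E3), apply \cite[Theorem 9.26]{GT} to $\pm\phi-\varepsilon$ in $B_{3\rho}\cap\{x_2>\delta\}$, and let $\delta\to0$ and then $\varepsilon\to0$. This bounds $|\phi|$ in $B^+_{3\rho/2}$, and the usual exterior ball barrier gives the factor $x_2$.

\section{The stream function}\label{sec:psi}

In Subsection \ref{sec:def} we construct $\psi$ and derive its equation. In Subsection \ref{sec:P} we relate it to the $P$-function. Subsection \ref{sec:est} contains the estimates on $\psi$, which are used in Subsection \ref{sec:aff} to prove that $\psi$ is affine.

\subsection{An elliptic equation for the stream function}\label{sec:def}
Repeated indices are summed, and $T^i_j$ is the $(i,j)$ entry of a matrix $T$. We write $a$ and $A$ for $a(\nabla u)$ and $A(\nabla u)$, and set
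\[
\kappa:=\frac{2-p}p\in[0,1),\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Z:=\{\nabla u=0\}.
\]
In the power case let $F=|u|^{p^*}/p^*$ and $m=\kappa u$. In the exponential case let $F=e^u$ and $m=2$. In both cases $mf(u)=2F$ and $\nabla m=\kappa\nabla u$. Define
\begin{equation}\label{eq:T}
T^i_j:=a^iu_j-\Big(\frac1pH(\nabla u)^p-F\Big)\delta^i_j,\qquad b:=m\,a,
\end{equation}
and
\begin{equation}\label{eq:S}
S^i_j:=T^i_j+(\dv b)\,\delta^i_j-\partial_jb^i .
\end{equation}
By Lemma \ref{lem:reg}, $T$ and $b$ are continuous and belong to $W^{1,2}_{\rm loc}(\Omega)$. Finally, let
\[
\mathcal L\phi:=\Tr(\mathcal A\,D^2\phi),\qquad\mathcal A:=|\nabla u|^{2-p}A\ \text{ in }\Omega\setminus Z,\qquad\mathcal A:=\Id\ \text{ in }Z .
\]
This operator is uniformly elliptic by \eqref{eq:A}.

\begin{lemma}\label{lem:psi}
There is a function $\psi\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, unique up to affine functions, such that
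\begin{equation}\label{eq:SJ}
S=J\,D^2\psi .
\end{equation}
Its gradient is given by
\begin{equation}\label{eq:Theta}
\nabla\psi=\Theta+Jb,\qquad\text{where }\ \partial_2\Theta_j=T^1_j,\quad\partial_1\Theta_j=-T^2_j .
\end{equation}
Moreover, almost everywhere in $\Omega$,
\begin{equation}\label{eq:Lpsi}
\mathcal L\psi=0\qquad\text{and}\qquad|D^2\psi|^2\le-C(\Lambda)\det D^2\psi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:flat} and the chain rule,
\[
\partial_iT^i_j=-f(u)u_j+a^iu_{ij}-a^iu_{ij}+f(u)u_j=0 .
\]
Since $\Omega$ is simply connected, there is $\Theta\in C^1(\Omega;\R^2)$ with the derivatives listed in \eqref{eq:Theta}. The field $\Phi:=\Theta+Jb=\Theta+(b^2,-b^1)$ then satisfies
\[
S^1_j=\partial_2\Phi_j,\qquad S^2_j=-\partial_1\Phi_j .
\]
Next, we have
\begin{equation}\label{eq:divb}
\dv b=\kappa H(\nabla u)^p-2F=-\Tr T .
\end{equation}
This is where the criticality of $f$ enters. By \eqref{eq:S} and \eqref{eq:divb},
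\[
\partial_2\Phi_1-\partial_1\Phi_2=\Tr S=\Tr T+\dv b=0 .
\]
Hence $\Phi=\nabla\psi$ for some $\psi$, which proves \eqref{eq:SJ} and \eqref{eq:Theta}.

For a suitable scalar function $s$, we can write
\[
S^i_j=(1-\kappa)\,a^iu_j-m\,\partial_ja^i+s\,\delta^i_j .
\]
Almost everywhere in $Z$, the field $a$ and its derivatives vanish. There $S$ is a traceless multiple of the identity, so $D^2\psi=0$. In $\Omega\setminus Z$ we have $\partial_ja^i=A^{ik}u_{kj}$, and \eqref{eq:A} shows that
\[
J\,D^2\psi\,A=SA=(1-\kappa)(p-1)\,a\otimes a-m\,A\,D^2u\,A+sA
\]
is symmetric. For a $2\times2$ matrix $Y$, the matrix $JY$ is symmetric if and only if $\Tr Y=0$. Therefore $\mathcal L\psi=0$.

Finally, $Y=\mathcal A^{1/2}D^2\psi\,\mathcal A^{1/2}$ is symmetric and traceless. Thus $|Y|^2=-2\det Y$, which gives the inequality in \eqref{eq:Lpsi}.
\end{proof}

Since the Jacobian is a divergence, \eqref{eq:Lpsi} implies
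\[
\int\eta^2|D^2\psi|^2\le C\int|\eta|\,|\nabla\eta|\,|\nabla\psi-e|\,|D^2\psi|
\]
for every $\eta\in C_c^\infty(\Omega)$ and $e\in\R^2$. For concentric discs $B_s\subset B_t\Subset\Omega$ we obtain
\begin{equation}\label{eq:Cacc}
\|D^2\psi\|_{L^2(B_s)}\le\frac C{t-s}\,\inf_{e\in\R^2}\|\nabla\psi-e\|_{L^2(B_t)} .
\end{equation}

\begin{remark}
For $-\Delta u=e^u$, the function $\psi$ is harmonic and $\psi_{ww}=2i(u_{ww}-\frac12u_w^2)$. So Lemma \ref{lem:psi} is a quasilinear substitute for the holomorphic quadratic differential used in \cite{CEL}.
\end{remark}

\subsection{Relation with the $P$-function}\label{sec:P}
In the power case we work in the open set $\{u>0\}$, and put
\[
v:=u^{-1/\kappa},\qquad k:=\kappa^p,\qquad c_0:=\kappa^{1-p}.
\]
In the exponential case we work in $\Omega$, and put $v:=e^{-u/2}$, $k:=4$, $c_0:=\frac12$. As in \cite{CEL}, let
\[
X:=a(\nabla v),\qquad P:=\dv X,\qquad E^i_j:=\partial_jX^i-\frac P2\,\delta^i_j .
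\]
By homogeneity, $b=-kv^{-1}X$ and $a^iu_j=kv^{-2}X^iv_j$. Hence $a^iu_j-\partial_jb^i=kv^{-1}\partial_jX^i$, and taking traceless parts gives
\begin{equation}\label{eq:SE}
S=k\,v^{-1}E .
\end{equation}
Since $2F=kc_0v^{-2}$, identity \eqref{eq:divb} becomes
\begin{equation}\label{eq:P}
P=\frac1v\big[(1-\kappa)H(\nabla v)^p+c_0\big]=\frac1v\Big[\frac2{p'}H_0(X)^{p'}+c_0\Big].
\end{equation}
In particular $P$ is positive, continuous and in $W^{1,2}_{\rm loc}$. Differentiating $vP$ with the help of \eqref{eq:dual}, we find
\begin{equation}\label{eq:dP}
P_j=\frac2v\,v_iE^i_j .
\end{equation}

\subsection{Estimates for the stream function}\label{sec:est}
We begin with an interior bound. For positive solutions it is universal, and this is why they need no assumption at infinity.

\begin{proposition}\label{pro:Hess}
Let $x\in\Omega$ and $0<4\rho\le r(x)$ be such that $B_{4\rho}(x)\subset\Omega$. Then
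\[
\rho\,\|D^2\psi\|_{L^2(B_\rho(x))}\le
\begin{cases}
C&\text{in the power case},\\
C\log^2(2+r(x))&\text{in the exponential case},
\end{cases}
\]
with $C$ independent of $x$ and $\rho$.
\end{proposition}

\begin{proof}
By \eqref{eq:Cacc}, \eqref{eq:Theta} and the Sobolev--Poincar\'e inequality for $\Theta$,
\[
\rho\,\|D^2\psi\|_{L^2(B_\rho(x))}\le C\big(\|T\|_{L^1(B_{2\rho}(x))}+\|b\|_{L^2(B_{2\rho}(x))}\big).
\]
In the exponential case we conclude by Lemma \ref{lem:log}. In the power case, $\frac1{p^*}+\frac1{p'}=\frac12$ gives $\|b\|_{L^2}\le C\|u\|_{L^{p^*}}\|\nabla u\|_{L^p}^{p-1}$. This settles the case of finite energy; for the cone, note that $B_{2\rho}(x)$ covers each point of $M$ at most $C(\beta)$ times.

It remains to consider $u>0$ in the power case. Replacing $u$ by $\rho^\kappa u(x+\rho\,\cdot)$ replaces $\psi$ by $\psi(x+\rho\,\cdot)$, so we may assume that $u$ is defined in $B_4\subset\R^2$ and $\rho=1$. The constants below depend only on $p$ and $H$.

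\smallskip
\emph{Step 1.} Let $G:=v^{1-p}P$. By \eqref{eq:P},
\begin{equation}\label{eq:G}
v^{-1}\le CG^{1/p},\qquad|v^{1-p}X|\le CG^{1/p'},
\end{equation}
and
\[
\dv(v^{1-p}X)=v^{-p}\big[(p-1)\kappa\,H(\nabla v)^p+c_0\big]\ge G/C .
\]
We test with $\eta^p$, for a cut-off function $\eta$, and use H\"older's inequality. This gives $\int G\eta^p\le C\int|\nabla\eta|^p$, whence
\begin{equation}\label{eq:intG}
\int_{B_3}G\le C .
\end{equation}

\emph{Step 2.} Let $\varepsilon=\min\{\kappa,\frac{1-\kappa}2\}$ and $t=\kappa+\varepsilon\in(\kappa,1)$. We claim that
\begin{equation}\label{eq:W}
\int_{B_2}W\le C,\qquad\text{where }W:=v^{-1}P^{t-1}|E|^2 .
\end{equation}
Since $E$ is a traceless $2\times2$ matrix, $E^2=\frac12\Tr(E^2)\,\Id=-(\det E)\,\Id$. Thus $|E|^2\le C\Tr(E^2)$ by \eqref{eq:SJ}, \eqref{eq:Lpsi} and \eqref{eq:SE}. Also, by \eqref{eq:P} and \eqref{eq:dP},
\[
P_iE^i_jX^j=\frac{H(\nabla v)^p}v\,\Tr(E^2)\le\frac P{1-\kappa}\,\Tr(E^2).
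\]
By \eqref{eq:SJ} and \eqref{eq:SE}, $\partial_i(v^{-1}E^i_j)=0$ in the weak sense. We test this equation with $\eta^2P^{t-1}X^j\in W_0^{1,2}(B_3)$, where $\eta$ is a cut-off function equal to $1$ in $B_2$. As $E^i_j\partial_iX^j=\Tr(E^2)$, we get
\[
\Big(1-\frac{1-t}{1-\kappa}\Big)\int\eta^2v^{-1}P^{t-1}\Tr(E^2)\le2\int\eta\,|\nabla\eta|\,v^{-1}P^{t-1}|E|\,|X| .
\]
The coefficient on the left is positive, and so $\int_{B_2}W\le C\int_{B_3}v^{-1}P^{t-1}|X|^2$. By \eqref{eq:P}, $|X|^2\le C(vP)^{1-\kappa}$. Using \eqref{eq:G} and $(p-1)\varepsilon\le\kappa$, we obtain
\[
v^{-1}P^{t-1}|X|^2\le Cv^{-\kappa}P^\varepsilon=Cv^{-(\kappa-(p-1)\varepsilon)}G^\varepsilon\le CG^{t/p}.
\]
Since $t<p$, \eqref{eq:W} follows from \eqref{eq:intG}.

\smallskip
\emph{Step 3.} By \eqref{eq:SE} and \eqref{eq:G},
\[
|D^2\psi|^2=k^2\,W\,v^{-(1-(p-1)(1-t))}G^{1-t}\le CW\,G^{\frac{2-t}p}\le CW(1+G)^2 .
\]
H\"older's inequality, \eqref{eq:intG} and \eqref{eq:W} yield $\int_{B_2}|D^2\psi|^{2/3}\le C$. Put $I(s)=\|D^2\psi\|_{L^2(B_s)}$, which is finite for $s\le2$. For $1\le s<s'\le2$, we use \eqref{eq:Cacc} and then the Sobolev--Poincar\'e, H\"older and Young inequalities:
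\[
I(s)\le\frac C{s'-s}\int_{B_{s'}}|D^2\psi|\le\frac{C\,I(s')^{\frac12}}{s'-s}\Big(\int_{B_2}|D^2\psi|^{\frac23}\Big)^{\frac34}\le\frac12I(s')+\frac C{(s'-s)^2}.
\]
The standard iteration lemma \cite[Lemma 6.1]{Giu} gives $I(1)\le C$.
\end{proof}

We turn to the behavior of $\psi$ at the vertex and on the sides.

\begin{lemma}\label{lem:vertex}
As $r\to0$, the function $\psi$ has a limit $\psi(O)$, and
\begin{equation}\label{eq:vertex}
\psi-\psi(O)=o(r^{2-p})
\end{equation}
uniformly for $\theta$ in bounded sets. If $\Omega=\Sigma_\omega$, then $\psi$ is continuous in $\overline{\Sigma_\omega}$, and on each side $\psi-\psi(O)$ is a constant multiple of $r$.
\end{lemma}

\begin{proof}
Let $r\le1$ and let $\theta$ vary in a bounded interval. By \eqref{eq:grad},
\[
|b|\le Cr^{-(p-1)\mu},\qquad|D\Theta|=|T|\le Cr^{-p\mu}\le Cr^{-1-(p-1)\mu}.
\]
Integrating $D\Theta$ along rays from $r=1$, we get $|\nabla\psi|\le Cr^{-(p-1)\mu}$. Hence the limit exists and does not depend on $\theta$, and $|\psi-\psi(O)|\le Cr^{1-(p-1)\mu}$. This proves \eqref{eq:vertex}, because $\mu<1$.

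If $\Omega=\Sigma_\omega$, then $\Theta$ and $\psi$ are $C^1$ in $\overline{\Sigma_\omega}\setminus\{O\}$ by Lemma \ref{lem:reg} and \eqref{eq:Theta}. On a side with unit direction $\tau$, the boundary condition reads $a\cdot J\tau=0$. Therefore $Jb\cdot\tau=0$ and
\[
\partial_\tau(\Theta\cdot\tau)=J\tau\cdot T\tau=(a\cdot J\tau)\,\partial_\tau u=0 .
\]
So $\partial_\tau\psi$ is constant along that side.
\end{proof}

\subsection{Rigidity of the stream function}\label{sec:aff}
We treat the cone and the sector separately.

\begin{proposition}\label{pro:cone}
Under the assumptions of Theorem \ref{thm:cone}, $\psi$ is affine.
\end{proposition}

\begin{proof}
In the coordinate $w$, the map $\sigma$ is the rotation $\mathcal R$ of angle $2\pi\beta$. Since $H$ is Euclidean and $\mathcal R$ commutes with $J$, the tensor $D^2\psi=-JS$ is invariant under $\sigma$ and descends to $M$. Let $A_R=\{R<r<4R\}\subset M$ and $\Gamma_s=\{r=s\}\subset M$. A lift of $A_R$ is covered by $C(\beta)$ discs of radius $R/4$, so Proposition \ref{pro:Hess} gives
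\begin{equation}\label{eq:AR}
\int_{A_R}|D^2\psi|\le C\qquad\text{for all }R>0 .
\end{equation}

\emph{Step 1.} We claim that, after adding an affine function, $\psi$ descends to $M$ and
\begin{equation}\label{eq:osc}
\int_{A_R}|\nabla\psi|\le CR\qquad\text{for }R=2^j,\ j\in\N .
\end{equation}
The function $\psi\circ\sigma-\psi$ is affine, and it vanishes at $O$ by Lemma \ref{lem:vertex}. Hence $\psi\circ\sigma-\psi=e\cdot w$ for some $e\in\R^2$.

Suppose that $\alpha\notin\N$, so that $\mathcal R-\Id$ is invertible. Adding $e'\cdot w$ to $\psi$ changes $e$ into $e+(\mathcal R^T-\Id)e'$, and we can arrange that $e=0$. Then $\nabla\psi\circ\sigma=\mathcal R\nabla\psi$. Thus, for almost every $s$, at every point with $r=s$,
\[
|\nabla\psi|\le C\,|\nabla\psi\circ\sigma-\nabla\psi|\le C\int_{\Gamma_s}|D^2\psi| .
\]
Together with \eqref{eq:AR}, this gives \eqref{eq:osc}.

Suppose that $\alpha\in\N$, so that $\mathcal R=\Id$ and $w$ is single valued on $M$. Then $e=\nabla\psi\circ\sigma-\nabla\psi$, and $|e|\le\int_{\Gamma_s}|D^2\psi|$ for almost every $s$. By \eqref{eq:AR}, $|e|\le C/R$ for all $R$, so $e=0$. Let $e_R$ be the mean of $\nabla\psi$ over $A_R$. By the Poincar\'e inequality and \eqref{eq:AR},
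\[
\int_{A_R}|\nabla\psi-e_R|\le CR,\qquad\text{and hence}\qquad|e_{2R}-e_R|\le C/R .
\]
Therefore $|e_{2^j}-e_\infty|\le C2^{-j}$ for some $e_\infty\in\R^2$. Subtracting $e_\infty\cdot w$ from $\psi$ gives \eqref{eq:osc}.

\smallskip
\emph{Step 2.} We claim that the maximum and the minimum of $\psi$ over $\{r\le s\}\subset M\cup\{O\}$ are attained on $\Gamma_s$.

If this fails, then by (E1) one of the two functions $\phi=\pm(\psi-\psi(O))$ is positive in $\{0<r\le s\}$. The eigenvalues of $\mathcal A$ lie in $[p-1,1]$, since $H$ is Euclidean. The eigenvalues of $D^2r^{2-p}$ are $(2-p)r^{-p}$ and $-(p-1)(2-p)r^{-p}$. Consequently,
\[
\mathcal L\,r^{2-p}\ge(2-p)\,r^{-p}\big[(p-1)-(p-1)\big]=0 .
\]
Choose $\delta>0$ such that $\delta r^{2-p}\le\phi$ on $\Gamma_s$. Both functions tend to $0$ at $O$, so (E1) gives $\delta r^{2-p}\le\phi$ for $0<r\le s$. This contradicts \eqref{eq:vertex}.

\smallskip
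\emph{Step 3.} By \eqref{eq:osc} there are $s_j\to\infty$ with $\int_{\Gamma_{s_j}}|\nabla\psi|\le C$. The oscillation of $\psi$ on $\Gamma_{s_j}$ is then bounded, and so $\psi$ is bounded on $M$ by Step 2. Let $\phi=\psi-\inf_M\psi$. By Step 2, $\min_{\Gamma_s}\phi\to0$ as $s\to\infty$. Applying (E2) along $\Gamma_s$, we obtain
\[
\max_{\{r\le s\}}\phi=\max_{\Gamma_s}\phi\le C\min_{\Gamma_s}\phi\to0 .
\]
Thus the normalized function $\psi$ is constant.
\end{proof}

\begin{proposition}\label{pro:sector}
Under the assumptions of Theorem \ref{thm:sector} or Theorem \ref{thm:Lio}, $\psi$ is affine.
\end{proposition}

\begin{proof}
We may assume that $\psi(O)=0$. Let $Q_R=\overline{\Sigma_\omega}\cap\{R\le r\le4R\}$, and let $d$ be the distance from $\partial\Sigma_\omega$, vertex included.

\smallskip
\emph{Step 1.} We claim that for every $R\ge2$ there is an affine function $\ell_R$ such that
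\begin{equation}\label{eq:QR}
|\psi-\ell_R|\le C\log^2R\quad\text{in }Q_R,
\end{equation}
with $C$ independent of $R$.

Let $\phi=\psi(R\,\cdot)/\log^2R$ and $Q=\Sigma_\omega\cap\{\frac12<r<8\}$. By Proposition \ref{pro:Hess} and the Sobolev embedding, for every $x\in Q$ there is an affine function $l_x$ with $|\phi-l_x|\le C$ in $B_{d(x)/4}(x)$. Fix $x_*\in Q$ on the bisector. Join $x$ to $x_*$ by following the circle $r=r(x)$ up to the bisector, and then the bisector. On this path we can choose points $x=x^0,x^1,\dots,x^n=x_*$ such that
\[
\operatorname{dist}(x^i,x^{i+1})\le\tfrac18d(x^i),\qquad\operatorname{dist}(x,x^i)\le Cd(x^i),\qquad n\le C(1+|\log d(x)|).
\]
The affine function $l_{x^i}-l_{x^{i+1}}$ is bounded by $C$ in $B_{d(x^i)/8}(x^{i+1})$, and hence by a larger constant at $x$. Summing over $i$, we see that $h:=\phi-l_{x_*}$ satisfies
\begin{equation}\label{eq:hlog}
|h|\le C(1+|\log d|)\quad\text{in }Q .
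\end{equation}

To remove the logarithm, take a point of $Q_1$ on one of the sides. Choose orthonormal coordinates $(x_1,x_2)$ centered there, in which the side lies in $\{x_2=0\}$. For a small $\rho=\rho(\omega)$ we have $B^+_{4\rho}\subset Q$ and $d=x_2$ in $B^+_{4\rho}$. By Lemma \ref{lem:vertex}, $\gamma(x_1):=h(x_1,0)$ is affine. Let $K=\max_{|x_1|\le\rho/2}|\gamma|$. By \eqref{eq:hlog}, $\|h-\gamma\|_{L^1(B^+_{4\rho})}\le C(1+K)$, so (E3) gives
\[
|h-\gamma|\le C(1+K)\,x_2\quad\text{in }B^+_\rho .
\]
Evaluating this at $x_2=\delta<\rho/2$ and using \eqref{eq:hlog}, we get
\[
K\le C(1+|\log\delta|)+C(1+K)\delta .
\]
Fixing $\delta$ small yields $K\le C$, and so $|h|\le C$ in $B_\rho^+$. These half-discs cover the points of $Q_1$ with $0<d<\rho/2$, and \eqref{eq:hlog} applies where $d\geq\rho/2$. This proves \eqref{eq:QR}.

\smallskip
\emph{Step 2.} Comparing $\ell_R$ and $\ell_{2R}$ in $Q_R\cap Q_{2R}$, we find $|\nabla\ell_{2R}-\nabla\ell_R|\le CR^{-1}\log^2R$. Hence $|\nabla\ell_{2^j}-e_\infty|\le Cj^22^{-j}$ for some $e_\infty\in\R^2$ and all $j\ge1$. After subtracting $e_\infty\cdot w$ from $\psi$, the oscillation of $\psi$ in $Q_{2^j}$ is at most $Cj^2$. Therefore
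\begin{equation}\label{eq:log3}
|\psi|\le C\log^3(2+r)\quad\text{in }\overline{\Sigma_\omega}.
\end{equation}
On each side $\psi$ is a multiple of $r$, so \eqref{eq:log3} forces $\psi=0$ on $\partial\Sigma_\omega$.

Let $L=3\Lambda^2$ and $\chi=r^\varepsilon(2-e^{-L\theta})$. In the orthonormal polar frame,
\[
r^{2-\varepsilon}D^2\chi=-Le^{-L\theta}\begin{pmatrix}0&1\\1&L\end{pmatrix}+O(\varepsilon).
\]
Thus $r^{2-\varepsilon}\mathcal L\chi\le-\Lambda Le^{-L\omega}+C\varepsilon<0$ in $\Sigma_\omega$, if $\varepsilon>0$ is small. Given $\delta>0$, we have $|\psi|\le\delta\chi$ on $\partial\Sigma_\omega$ and, by \eqref{eq:log3}, for all large $r$. By (E1) this inequality holds in all of $\Sigma_\omega$. Letting $\delta\to0$ gives $\psi\equiv0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cone}, \ref{thm:sector} and \ref{thm:Lio}}\label{sec:pf}

By Propositions \ref{pro:cone} and \ref{pro:sector} and by \eqref{eq:SJ}, we have $S=0$ in $\Omega$. We first integrate this condition.

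\begin{lemma}\label{lem:bubble}
There are $\lambda>0$ and $w_0\in\R^2$ such that, in all of $\Omega$,
\[
u=\pm U_\lambda(H_0(w-w_0))\qquad\text{or}\qquad e^u=\frac{8\lambda^2}{(1+\lambda^2H_0(w-w_0)^2)^2}
\]
in the power case and in the exponential case, respectively. Moreover, $a(\nabla u)$ is the product of $w-w_0$ and a continuous nowhere vanishing function of $w\in\R^2$.
\end{lemma}

\begin{proof}
In the power case we may assume, after changing the sign of $u$, that $\{u>0\}$ is not empty; let $D$ be one of its components. In the exponential case let $D=\Omega$.

By \eqref{eq:SE}, $E=0$ in $D$. By \eqref{eq:dP}, $P$ is a positive constant $P_0$ in $D$. Hence $DX=\frac{P_0}2\Id$, that is,
\[
X=\frac{P_0}2\,(w-w_0)\quad\text{in }D
\]
for some $w_0\in\R^2$. Inserting this in \eqref{eq:P}, we obtain
\[
v=\frac{1+\lambda^{p'}H_0(w-w_0)^{p'}}{\bar c\,\lambda},\qquad\lambda=\frac{P_0}2\Big(\frac2{p'c_0}\Big)^{\frac1{p'}},\qquad\bar c=2^{\frac1p}(p')^{\frac1{p'}}c_0^{-\frac1p}.
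\]
Here $\bar c=c_p$ in the power case and $\bar c=\sqrt8$ in the exponential case. This gives the stated formulas in $D$. In the power case $U_\lambda$ never vanishes, so $D$ is closed in $\Omega$, and thus $D=\Omega$. The last assertion follows from $m\,a(\nabla u)=-kv^{-1}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By Lemma \ref{lem:bubble}, $u=\pm U_\lambda(|w-w_0|)$ on $\widetilde M$. Since $u\circ\sigma=u$ and $U_\lambda$ is strictly decreasing, $|\mathcal Rw-w_0|=|w-w_0|$ for all $w$. Hence $\mathcal Rw_0=w_0$, which forces $w_0=0$ if $\alpha\notin\N$. Recalling that $w=z^\beta/\beta$, we obtain \eqref{eq:thm-cone} with $c=-\beta w_0$, after renaming $\lambda/\beta$ as $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sector} and \ref{thm:Lio}]
In view of Lemma \ref{lem:bubble}, it only remains to locate $w_0$. The Neumann condition says that $w-w_0$ is tangent to each side. Thus $w_0$ belongs to both lines through the origin with directions $1$ and $e^{i\omega}$. These lines coincide if $\omega\in\pi\N$, and they meet only at the origin otherwise.
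\end{proof}

\end{document}
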